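\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lo}[1]{\llbracket #1\rrbracket}

\begin{document}

\begin{abstract}
De Andr\'es, Fern\'andez, Ivanov, Santisteban, Ugarte and Vassilev realized quaternionic contact Einstein manifolds as hypersurfaces of quaternionic K\"ahler manifolds, and asked whether this can be done for every $Sp(n)Sp(1)$-hypo structure with $n>2$. We prove that it can for all real analytic structures. For $n=1,2$ the statement is false, and we find the necessary and sufficient condition that replaces it. We then show that analyticity may be dropped when all Levi forms of the structure are indefinite. This is sharp: every second fundamental form with a semidefinite Levi form occurs at a point of a smooth hypo structure which admits no such realization.
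\end{abstract}

\title[Quaternionic K\"ahler metrics arising from hypo structures]{Quaternionic K\"ahler metrics arising from analytic and smooth $Sp(n)Sp(1)$-hypo structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

An oriented hypersurface $N^{4n+3}$ of a quaternionic K\"ahler manifold inherits an $Sp(n)Sp(1)$ structure. Locally this is a triple of 1-forms $\eta_s$ together with a triple of 2-forms $\omega_s$ on their common kernel $H$, and the K\"ahler forms restrict to $f_i=\omega_i+\eta_j\wedge\eta_k$. The 4-form $f_1^2+f_2^2+f_3^2$ is closed. Structures with this property are called \emph{hypo} in \cite{AFISUV}. We say that a structure \emph{lifts} if it is induced on a hypersurface of a quaternionic K\"ahler manifold.

The main construction of \cite{AFISUV} shows that quaternionic contact (qc) Einstein structures lift. In dimension seven it assumes constant qc scalar curvature, which was later shown to be automatic \cite{IMV}. In \cite[Section~4]{AFISUV} the authors ask whether every hypo structure with $n>2$ lifts. The hyperk\"ahler version of the question appears in \cite{AFISUV0}.

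Our first aim is to answer this question for real analytic structures. A structure that lifts satisfies
\begin{equation}\label{strong}
df_i=-\alpha_j\wedge f_k+\alpha_k\wedge f_j
\end{equation}
for some local 1-forms $\alpha_s$. We call structures satisfying \eqref{strong} \emph{strongly hypo}. Theorem~\ref{analytic} states that, for every $n\ge1$, a real analytic structure lifts if and only if it is strongly hypo, and that the lift is unique. For $n\geq3$ every hypo structure is strongly hypo, so the answer is affirmative. The range $n\ge3$ cannot be enlarged, as the examples in dimensions seven and eleven of Section~\ref{examples} show.

Our second aim is to decide when analyticity is needed. For a complex structure $I=\sum a_sI_s$ on $H$, $\sum a_s^2=1$, define the \emph{Levi form}
\begin{equation}\label{levi}
L_I(X)=\sum_s a_s\,d\eta_s(X,IX),\qquad X\in H.
\end{equation}
Theorem~\ref{smooth} states that a \emph{smooth} strongly hypo structure lifts if every $L_I$ takes both signs at every point. Theorem~\ref{counter} gives the converse at the level of first order data. If a prescribed second fundamental form has one semidefinite Levi form, then it occurs at a point of a smooth structure with $df_s=0$ which does not lift near that point. Thus the question of \cite{AFISUV} has a negative answer for smooth structures in every dimension, and we know exactly which values of the intrinsic torsion guarantee a lift. In the remaining cases our only criterion is the convergence of a canonical power series (Proposition~\ref{formal}).

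For Ricci-flat holonomy groups, real analytic embedding theorems are due to Conti and Salamon \cite{CS}, Conti \cite{C}, Bryant \cite{Br}, and Ammann, Moroianu and Moroianu \cite{AMM}. The last two papers also contain smooth counterexamples. Section~\ref{evolution} follows their general scheme of solving an evolution equation and propagating the constraints; the new input is algebraic, and Lemma~\ref{syzygy} is a hypersurface analogue of a theorem of Swann \cite{Sw}. Embeddings into quaternionic manifolds, with no metric, are studied in \cite{D,MOP,San}, and Biquard \cite{Biq} realizes analytic qc structures as conformal infinities. Theorem~\ref{smooth} is a nonlinear counterpart of Lewy's extension theorem \cite{L}. Its proof uses H\"ormander's commutator estimate \cite{H66} for a tangential system of Cauchy--Fueter type; see \cite{W} for such systems in flat space. The examples of Theorem~\ref{counter} come from twistor gluing \cite{HKLR}, and are analogous to the non-realizable CR structures of \cite{JT}.

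\begin{conv}\hfill
\begin{enumerate}[a)]
\item Throughout, $n\geq1$, and smooth means $C^\infty$.
\item Quaternionic K\"ahler means that the holonomy lies in $Sp(n+1)Sp(1)$. Zero scalar curvature is allowed.
\item In Sections 1--4, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and the indices $s,t$ run over $\{1,2,3\}$.
\item A quadratic form is indefinite if it takes both signs, and semidefinite otherwise.
\end{enumerate}
\end{conv}

\section{$Sp(n)Sp(1)$ structures and their torsion}

\subsection{The flat model}
Let $V=\mathbb H^{n+1}$, with complex structures $J_s$ and K\"ahler forms $F_s=\langle J_s\cdot,\cdot\rangle$, and let $\g=sp(n+1)\oplus sp(1)$. Fix a unit vector $\nu$ and put
$$W=\nu^\perp,\qquad H=(\mathbb H\nu)^\perp,\qquad I_s=J_s|_H,\qquad \eta_s=\nu\lrcorner F_s.$$
Then $f_s=F_s|_W=\omega_s+v_s$, where $\omega_s\in\Lambda^2H^*$ and $v_i=\eta_j\wedge\eta_k$. The \emph{vertical degree} of a form on $W$ is its degree in the $\eta_s$. The stabilizer of $\nu$ in $Sp(n+1)Sp(1)$ is $Sp(n)Sp(1)$. An $Sp(n)Sp(1)$ structure on $N^{4n+3}$ is given by local coframes $\theta:TN\to W$ with transition functions in this group. We use $\theta$ to identify forms on $N$ with forms on $W$.

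We write $V_\C=E\otimes\C^2$, where $E$ carries a symplectic form $\varepsilon$ and $sp(n+1)_\C=S^2E$. The subspaces $E\otimes h$, $h\ne0$, are the $(0,1)$-spaces of the complex structures $\sum a_sJ_s$. The splitting $V=H\oplus\mathbb H\nu$ corresponds to a splitting $E=E'\oplus E''$.

We extend $F_s$ to $V$-valued forms using the wedge product, so that $f_s=\frac12F_s(\theta,\theta)$ and $df_s=F_s(d\theta,\theta)$. A $\g$-valued form $\varphi$ determines a skew matrix of forms $r_{st}$ by
\begin{equation}\label{rst}
F_s(\varphi X,Y)+F_s(X,\varphi Y)=\sum_tr_{st}F_t(X,Y),\quad\text{whence}\quad F_s(\varphi\wedge\theta,\theta)=\sum_tr_{st}\wedge f_t .
\end{equation}
The map $\varphi\mapsto r$ kills $sp(n+1)$ and is an isomorphism from $sp(1)$ to $so(3)$.

\subsection{Three algebraic lemmas}
Define $\partial:W^*\otimes\g\to\Lambda^2W^*\otimes V$ by $\partial\varphi=\varphi\wedge\theta$.

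\begin{lemma}\label{torsion}
The map $\partial$ is injective. A tensor $T$ lies in its image if and only if $F_s(T,\theta)=\sum_ta_{st}\wedge f_t$ for a skew matrix of 1-forms $a_{st}$. If all $F_s(T,\theta)$ vanish, then $T\in\partial(W^*\otimes sp(n+1))$.
\end{lemma}
\begin{proof}
If $\partial\varphi=0$, the $so(W)$-part of $\varphi$ vanishes, as in the uniqueness of the Levi-Civita connection. So each $\varphi(X)$ has rank at most two. A nonzero element of $\g$ has rank at least four, hence $\varphi=0$.

By \eqref{rst} it remains to prove the last assertion. For $0\neq\kappa\in(\C^2)^*$ let $\theta(\kappa)$ and $T(\kappa)$ be the $E$-valued contractions. The hypothesis says that $\varepsilon(T(\kappa),\theta(\kappa))=0$ for all $\kappa$. The components of $\theta(\kappa)$ are linearly independent on $W_\C$, since a nonzero real covector is never of type $(1,0)$. They span a subbundle $U\cong E\otimes\mathcal O(-1)$ of the trivial bundle $W^*_\C$ over $\C P^1$. Twisting the Koszul complex by $\mathcal O(2)$ gives the exact sequence
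$$0\to S^3U(2)\to W_\C^*\otimes S^2U(2)\to\Lambda^2W_\C^*\otimes U(2)\to\Lambda^3W_\C^*(2).$$
The tensor $T$ is a global section of the third term which maps to zero. Since $S^3U(2)$ is a sum of copies of $\mathcal O(-1)$, its first cohomology vanishes. So $T$ comes from a global section of the second term, that is, from some $\varphi\in W_\C^*\otimes S^2E$. Then $T=\partial\varphi$, and we take the real part.
\end{proof}

\begin{lemma}\label{curv}
If $R\in\Lambda^2W^*\otimes\g$ and $R\wedge\theta=0$, then $R\nu$ lies in the image of $\partial$.
\end{lemma}
\begin{proof}
Let $r$ be the matrix attached to $R$ and put $\rho_k=r_{ij}$. By \eqref{rst}, $\rho_j\wedge f_k=\rho_k\wedge f_j$. We claim that $\rho_s=cf_s$ for a constant $c$.

Write $\rho_s=\rho_s^0+\sum_t a_s^t\wedge\eta_t+\sum_tc_{st}v_t$ according to vertical degree. In vertical degree one, $a^t_j\wedge\omega_k=a^t_k\wedge\omega_j$. On each quaternionic line in $H$, the Hodge star turns this into $I_ka_j^t=I_ja_k^t$. Writing $a_s^t=I_sb_s$ we get $b_j=-b_k$ for all $j\ne k$, so $a_s^t=0$. In vertical degree two, the coefficient of $v_i$ gives $c_{ji}\omega_k=c_{ki}\omega_j$, so $c_{st}$ is diagonal. The coefficients of $v_k$ and $v_j$ then give $\rho_j^0=c_{kk}\omega_j$ and $\rho_k^0=c_{jj}\omega_k$. The claim follows.

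Now \eqref{rst} with $X=\nu$ gives $F_i(R\nu,\theta)=\sum_tr_{it}\wedge\eta_t=c(\eta_j\wedge f_k-\eta_k\wedge f_j)$, and Lemma~\ref{torsion} applies.
\end{proof}

\begin{lemma}\label{syzygy}
Let $n\ge3$. If $\beta_s\in\Lambda^3W^*$ and $\sum\beta_s\wedge f_s=0$, then $\beta_s=\sum_ta_{st}\wedge f_t$ for a skew matrix of 1-forms $a_{st}$.
\end{lemma}
\begin{proof}
Split $H$ into orthogonal quaternionic lines $H_1,\dots,H_n$, so that $\omega_s=\sum_a\omega_s^a$. The letters $a,b,c$ denote distinct lines. The parts of even and odd vertical degree can be treated separately.

Write the even part as $\beta_s^0+\sum_tb_{st}\wedge v_t$. Vertical degree two of the equation gives $\beta_t^0=-\sum_sb_{st}\wedge\omega_s$. Vertical degree zero then gives $\sum b_{st}\wedge\omega_s\wedge\omega_t=0$. The component of this in $H_a^*\otimes\Lambda^2H_b^*\otimes\Lambda^2H_c^*$ shows that $b_{st}+b_{ts}$ vanishes on $H_a$. So $b$ is skew, and the even part equals $\sum_tb_{st}\wedge f_t$.

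Write the odd part as $\sum_t\gamma_s^t\wedge\eta_t+c_s\eta_1\wedge\eta_2\wedge\eta_3$. Fix $t$ and omit it. Vertical degree one gives $\sum_s\gamma_s\wedge\omega_s=0$. The component in $H_a^*\otimes H_b^*\otimes\Lambda^2H_c^*$ shows that $\gamma_s$ has no part in $H_a^*\otimes H_b^*$. The component in $\Lambda^2H_a^*\otimes\Lambda^2H_b^*$ shows that $\gamma_s|_{H_a}=\sum_{s'}m^a_{ss'}\omega^a_{s'}$, with $m^a=-(m^b)^{\mathsf T}$. As there are at least three lines, all $m^a$ equal one skew matrix. After subtracting terms of the required form we may therefore assume $\gamma_s^t=0$. Vertical degree three now gives $\sum c_s\omega_s=0$, so $c_s=0$.
\end{proof}

\subsection{The second fundamental form}
\begin{prop}\label{equiv}
A structure is strongly hypo if and only if, for each local coframe $\theta$, there is a $\g$-valued 1-form $\varphi$ with $d\theta+\varphi\wedge\theta=0$. This $\varphi$ is unique. Strongly hypo structures are hypo, and the converse holds for $n\ge3$.
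\end{prop}
\begin{proof}
Apply Lemma~\ref{torsion} to $d\theta$. Equation \eqref{strong} implies $\sum df_s\wedge f_s=0$, and Lemma~\ref{syzygy} gives the converse for $n\ge3$.
\end{proof}

The \emph{second fundamental form} of a strongly hypo structure is $A(X,Y)=\langle\varphi(X)\nu,\theta(Y)\rangle$. It is symmetric, by the $\nu$-component of $d\theta+\varphi\wedge\theta=0$, and it is the usual second fundamental form in any lift. Differentiating $\eta_s=\langle J_s\nu,\theta\rangle$ gives
\begin{equation}\label{leviA}
L_I(X)=A(X,X)+A(IX,IX),\qquad X\in H.
\end{equation}
We use \eqref{leviA} to define the Levi forms of any symmetric form $A$ on $W$. For example, they are all indefinite if $A$ has eigenvalues $3,-1,-1,-1$ on some quaternionic line in $H$.

\section{Explicit hypo structures which are not strongly hypo}\label{examples}

The two structures below are real analytic and hypo, but they violate \eqref{strong} and so do not lift. In this section we omit wedge signs.

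\subsection{Example 1: dimension seven}
On $\R^4\times\R^3$ take the constant forms $\omega_s$ on $\R^4$, and a coframe with $d\eta_1=\omega_1$ and $d\eta_2=d\eta_3=0$. Then
$$df_1=0,\qquad df_2=-\eta_3\omega_1,\qquad df_3=\eta_2\omega_1 .$$
Since $\omega_1\omega_2=\omega_1\omega_3=0$, we have $\sum f_s\,df_s=0$. Suppose \eqref{strong} holds, and consider vertical degree one. The equation for $df_1$ forces the vertical part of $\alpha_3$ to vanish, while the equation for $df_2$ forces it to be $\eta_3$. This is a contradiction.

\subsection{Example 2: dimension eleven}
On $\R^4\times\R^2$ take the constant forms $\omega_s'$ on $\R^4$, and $\eta_1,\eta_2$ with $d\eta_1=\omega_1'$ and $d\eta_2=\omega_2'$. On the product of two hyperbolic planes take a coframe with $de^1=de^3=0$, $de^2=e^1e^2$, $de^4=e^3e^4$. Add a coordinate $\psi$ and put
$$\eta_3=d\psi+e^2+e^4,\qquad\omega_3''=e^1e^2+e^3e^4,\qquad\omega_1''+i\omega_2''=e^{-i\psi}(e^1+ie^2)(e^3+ie^4).$$
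Then $d\eta_3=\omega_3''$, $d\omega_1''=\eta_3\omega_2''$ and $d\omega_2''=-\eta_3\omega_1''$. On the eleven dimensional product let $\omega_s=\omega_s'+\omega_s''$. The forms $(\omega_s')^2$ and $(\omega_s'')^2$ are closed, and
\begin{align*}
d\textstyle\sum\omega_s'\omega_s''&=\eta_3(\omega_1'\omega_2''-\omega_2'\omega_1''),&
d(\omega_1v_1)&=\eta_3\omega_2'\omega_1''-\eta_2\omega_1'\omega_3'',\\
d(\omega_2v_2)&=\eta_1\omega_2'\omega_3''-\eta_3\omega_1'\omega_2'',&
d(\omega_3v_3)&=\eta_2\omega_1'\omega_3''-\eta_1\omega_2'\omega_3''.
\end{align*}
These four forms add up to zero, so the structure is hypo. On the other hand $df_3=\eta_2\omega_1'-\eta_1\omega_2'$. This contradicts \eqref{strong} in vertical degree one, because $\omega_1'$ is not in the span of the $\omega_s$.

\section{Quaternionic K\"ahler metrics from real analytic structures}\label{evolution}

\subsection{The evolution equation}
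Let $\Pi$ be the orthogonal complement of the image of $\partial$. By Lemma~\ref{torsion}, any coframe $\theta$ determines a unique $\g$-valued 1-form $\varphi=\varphi[\theta]$ such that
$$T=d\theta+\varphi\wedge\theta$$
has its components in $\Pi$. The structure is strongly hypo exactly when $T=0$. The form $\varphi\nu$ is $W$-valued, and it transforms like $\theta$ under a change of adapted coframe. We consider the equation
\begin{equation}\label{flow}
\partial_t\theta=\varphi[\theta]\,\nu .
\end{equation}
Its right hand side is rational in $\theta$ and linear in $d\theta$. Hence every smooth initial coframe gives a unique solution which is a formal power series in $t$. We say that this solution \emph{converges} if, near each point of $N$, the series and all its derivatives along $N$ converge uniformly on one interval $|t|\le r$.

\begin{prop}\label{formal}
For a smooth strongly hypo structure, the formal solution of \eqref{flow} satisfies $T=0$. The structure lifts if and only if this solution converges. The germ of the lift along $N$ is unique.
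\end{prop}
\begin{proof}
Let $d$ denote the exterior derivative on $N$ and put $R=d\varphi+\varphi\wedge\varphi$. Then
$$dT+\varphi\wedge T=R\wedge\theta,\qquad \partial_tT=R\nu+(\partial_t\varphi)\wedge\theta .$$
By Lemma~\ref{curv}, the $\Pi$-component of $R\nu$ is a fixed linear function of $R\wedge\theta$. The $\Pi$-component of $(\partial_t\varphi)\wedge\theta$ is zero. So the components of $T$ in the coframe $\theta$ satisfy a linear homogeneous system, which expresses their $t$-derivatives through themselves and their first derivatives along $N$. They vanish at $t=0$, hence to all orders.

On $N\times\R$ put $\Theta=\theta+\nu\,dt$. The torsion of the connection $\varphi$, with respect to the coframe $\Theta$, is
\begin{equation}\label{ambient}
T+dt\wedge(\partial_t\theta-\varphi\nu).
\end{equation}
If the series converges, \eqref{ambient} vanishes, and $\Theta$ defines a local quaternionic K\"ahler lift.

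Conversely, given a lift, transport an adapted frame along the normal geodesics. The dual coframe has the form $\theta+\nu\,dt$, and the Levi-Civita connection form has no $dt$-component. By \eqref{ambient}, $\theta$ solves \eqref{flow}. The lift is Einstein \cite{Sal}, hence real analytic in harmonic coordinates \cite{DK}. Geodesics and parallel frames therefore solve analytic ordinary differential equations, with initial data depending smoothly on the point of $N$. So $\theta$ extends holomorphically in $t$, smoothly in that point, and is the sum of the formal solution. This proves convergence and uniqueness. By uniqueness, local lifts patch together near $N\times\{0\}$.
\end{proof}

\subsection{The embedding theorem}
\begin{thrm}\label{analytic}
Let $N^{4n+3}$ carry a real analytic $Sp(n)Sp(1)$ structure.
\begin{enumerate}[a)]
\item The structure lifts if and only if it is strongly hypo. The germ of the lift is unique.
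\item If $n\geq3$, it lifts if and only if it is hypo. This is false for $n=1$ and for $n=2$.
\end{enumerate}
\end{thrm}
\begin{proof}
The Cauchy--Kovalevskaya theorem applies to \eqref{flow}, so Proposition~\ref{formal} gives a). Part b) follows from Proposition~\ref{equiv} and Section~\ref{examples}.
\end{proof}

\begin{cor}
If a structure with $df_1=df_2=df_3=0$ lifts, for instance if it is real analytic, then the $f_s$ extend to the K\"ahler forms of a hyperk\"ahler structure.
\end{cor}
\begin{proof}
By Lemma~\ref{torsion}, $\varphi$ takes values in $sp(n+1)$ at $t=0$. So the bundle spanned by the $J_s$ is flat along $N$. Its curvature forms are constant multiples of the $F_s$ \cite{Sal}, so it is flat everywhere. Parallel transport along the normal geodesics then extends the $J_s$ to parallel complex structures.
\end{proof}

\begin{rmrk}
The qc Einstein manifolds of \cite{AFISUV} belong to the class covered by Theorem~\ref{analytic}. Indeed, they have constant mean curvature in the Einstein metrics constructed there, and so they are real analytic. For them \eqref{flow} reduces to ordinary differential equations.
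\end{rmrk}

\section{Quaternionic K\"ahler metrics from smooth structures}

\begin{thrm}\label{smooth}
Let $N^{4n+3}$ carry a smooth strongly hypo structure; for $n\geq3$, any smooth hypo structure. If $L_I$ is indefinite for every $I$ at every point, then the structure lifts.
\end{thrm}

We shall prove that the Taylor series of the curvature of the formal solution converges. Put $d=4n+3$. We work over the unit ball $B\subset\R^d$ of a chart defined near $\bar B$. The frame dual to $\theta$, and also the corresponding basis of $W$, is denoted by $e_a$, and $\varphi_a=\varphi(e_a)$.

\subsection{The Taylor series of the curvature}
By Borel's lemma, choose a smooth family $\theta(t)$ whose Taylor series is the formal solution of \eqref{flow}. The resulting $Sp(n+1)Sp(1)$ structure is torsion-free to infinite order along $N$. Let $\nabla$ be its Levi-Civita connection and $R$ the curvature.

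The Bianchi identities for $\g$ have the following algebraic consequences \cite{Sal}. One has $R=cR_0+\mathcal W$, where $R_0$ is the curvature of $\mathbb HP^{n+1}$, $c$ is constant, $\mathcal W\in S^4E^*$ and $\nabla\mathcal W\in S^5E^*\otimes(\C^2)^*$. In our situation these statements hold to infinite order along $N$.

For a tensor field $Q$ define the formal series
$$\hat Q(x,y)=\sum_j\frac1{j!}(\nabla^jQ)_x(y,\dots,y),\qquad x\in\bar B,\quad y\in V_\C=\C^{d+1}.$$
It is the Taylor series of $Q(\exp_xy)$ in the radially parallel frame. A superscript $(j)$ denotes the part of degree $j$ in $y$. Put $u=\hat{\mathcal W}$, $u_X=\widehat{\nabla\mathcal W}(X)$ and $u_a=u_{e_a}$. Regarding these as linear forms on $E$ with values in $S^3E^*$, we have
\begin{equation}\label{bianchi}
u_{e\otimes h}(e')=u_{e'\otimes h}(e),\qquad e,e'\in E,\quad h\in\C^2 .
\end{equation}
We collect those equations \eqref{bianchi} for which $e\otimes h$ and $e'\otimes h$ lie in $W_\C$ into a system $\sum_aP^au_a=0$ with constant matrices $P^a$.

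If all $u_a$ vanish, \eqref{bianchi} says that $u_\nu$ is proportional to $\langle\nu,\cdot\otimes h\rangle$ for every $h$, so $u_\nu=0$. Thus $u_\nu$ is a fixed linear function of the $u_a$. Since $ju^{(j)}=u_y^{(j-1)}$, we obtain
\begin{equation}\label{two}
\sum_aP^au_a=0,\qquad ju^{(j)}=\sum_a\ell^a(y)u_a^{(j-1)},
\end{equation}
with matrices $\ell^a$ linear in $y$.

Let $\mathcal N=y\cdot\partial_y$ and $Z=\hat R(\cdot,y)y$. The Jacobi field along $\exp_x(sy)$ with initial value $X$ and initial derivative $Y$ is $C(sy)X+sS(sy)Y$, where
\begin{equation}\label{jacobi}
\mathcal N(\mathcal N-1)C=-ZC,\qquad\mathcal N(\mathcal N+1)S=-ZS,\qquad C,S=1+O(y^2).
\end{equation}
Put
$$\Gamma(X)=\int_0^1\hat R(sy)(y,C(sy)X)\,ds,\qquad\Gamma'(Y)=\int_0^1\hat R(sy)(y,sS(sy)Y)\,ds .$$
These describe the variation of the parallel frame. Varying $y$, and then $x$, we find
$$\partial_Yu=u_{SY}-\Gamma'(Y)u,\qquad e_au=u_{Ce_a+S\varphi_ay}-\big(\varphi_a+\Gamma(e_a)+\Gamma'(\varphi_ay)\big)u .$$
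The first identity expresses every $u_X$ through $\partial_yu$ and $u$. Substituting it in the second gives
\begin{gather}
u_a=e_au+G_a,\qquad G_a=\sum_{p,p'}b_a^{pp'}y^p\partial_{p'}u+\gamma_au,\label{T1}\\
e_au=\sum_pc_a^p\,\partial_pu+\gamma_a'u .\label{T2}
\end{gather}
Here $\partial_p=\partial/\partial y^p$. The vector field $\sum b_a^{pp'}y^p\partial_{p'}$ is $-S^{-1}(C-1)e_a-\varphi_ay$. To define the $b_a^{pp'}$ we write
$$C-1=-\sum_py^p\,\big(\mathcal N(\mathcal N+1)\big)^{-1}\big(\hat R(C\,\cdot,\partial_p)y\big).$$
We call $b,c,\gamma,\gamma'$ the \emph{coefficient series}. They are obtained from $\hat R=cR_0+u$, $C$, $S$, $S^{-1}$, $y$ and $\varphi_a$ by finitely many sums, products, and multiplications of the homogeneous parts by bounded sequences of constants.

\subsection{A subelliptic estimate}
For a constant vector $\beta\in\C^d$ put $P_\beta=\sum_aP^a(e_a+\beta_a)$. In this subsection $\|\cdot\|$ and $\|\cdot\|_{1/2}$ are the norms of $L^2(\R^d)$ and $H^{1/2}(\R^d)$. This is the only place where the Levi forms are used.

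\begin{prop}\label{sub}
Let $\lambda\ge1$ and $|\beta|\le\lambda$. If $\psi=\phi_0+\sum_ae_a\phi_a$ with $\phi_0,\phi_a\in C_c^\infty(B)$, then
$$\|\psi\|\lesssim\lambda^{-1/2}\|P_\beta\psi\|+\lambda\sum_a\|\phi_a\|+\|\phi_0\|,$$
with a constant independent of $\lambda$ and $\beta$.
\end{prop}
\begin{proof}
It suffices to prove
\begin{equation}\label{half}
\|\psi\|_{1/2}\lesssim\|P_\beta\psi\|+\lambda^{1/2}\|\psi\| .
\end{equation}
Indeed, the part of $\psi$ with frequencies above $L\lambda$ then has norm $\lesssim L^{-1/2}(\lambda^{-1/2}\|P_\beta\psi\|+\|\psi\|)$. The other part has norm $\lesssim L\lambda\sum\|\phi_a\|+\|\phi_0\|$. We fix $L$ large and absorb the term containing $\|\psi\|$.

The symbol of $-iP_\beta$ is $\mathbf p=\sum P^a\xi_\beta(e_a)$, where $\xi_\beta(e_a)=\xi(e_a)-i\beta_a$. Fix $x_0\in\bar B$ and a unit covector $\xi_0$. Let $\Theta$ be a cutoff of order zero, supported where $(x,\xi/|\xi|)$ is close to $(x_0,\xi_0)$ and $|\xi|\ge\lambda/\delta$, with $\delta$ small. Frequencies $O(\lambda)$ are covered by the last term of \eqref{half}. So by compactness we need only show
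\begin{equation}\label{micro}
\|\Op(\Theta)\psi\|_{1/2}\lesssim\|P_\beta\psi\|+\|\psi\|.
\end{equation}
A function which is smooth near $(x_0,\xi_0,0)$ and homogeneous in $(\xi,\beta)$ becomes, after multiplication by such a cutoff, a symbol with bounds independent of $\lambda$ and $\beta$. If $\mathbf a$ is such a symbol of order zero, then $\|\Op(\mathbf a\mathbf p)\psi\|\lesssim\|P_\beta\psi\|+\|\psi\|$.

Choose $e_h\in E''$, linear in $h$ and nonzero for $h\neq0$, with $e_h\otimes h\in W_\C$. Put $Q(h)=\xi_\beta(e_h\otimes h)$. For $e,e'\in E'$, the rows of $\mathbf p\psi$ span the expressions
\begin{equation}\label{rows}
\xi_\beta(e\otimes h)\psi(e')-\xi_\beta(e'\otimes h)\psi(e),\qquad\xi_\beta(e\otimes h)\psi(e_h)-Q(h)\psi(e).
\end{equation}

Suppose first that $\xi_0|_H\neq0$. As $\xi_0$ is real, $h\mapsto\xi_0(\cdot\otimes h)|_{E'}$ is injective. If $\mathbf p\psi=0$ at $(x_0,\xi_0,0)$, the first expressions give $\psi|_{E'}=0$, and the second then give $\psi=0$. So $\mathbf p$ has a left inverse there, and \eqref{micro} follows.

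Otherwise $\xi_0$ is a nonzero multiple of $\sum a_s\eta_s$; put $I=\sum a_sI_s$. At $(x_0,\xi_0,0)$ the quadratic form $Q$ has two distinct roots, which correspond to $\pm I$. For example, if $I=I_1$, the line through $e_h\otimes h$ for these two structures is spanned by $J_2\nu\pm iJ_3\nu$. The roots continue to smooth functions $h_\pm(x,\xi,\beta)$ of degree zero. For constant vectors $e_\pm\in E'$, to be chosen below, put
$$p_\pm=\xi_\beta(e_\pm\otimes h_\pm),\qquad l_\pm\psi=\psi(e_{h_\pm}),\qquad\psi_\pm=\Op(\Theta l_\pm)\psi .$$
By \eqref{rows}, $p_\pm l_\pm$ has the form $\mathbf a\mathbf p$. Cut off $p_\pm$ outside a neighbourhood of the support of $\Theta$. Then
$$\|\Op(p_\pm)\psi_\pm\|\lesssim\|P_\beta\psi\|+\|\psi\|.$$

Since $\xi_0|_H=0$, the derivatives of $h_\pm$ do not contribute to $dp_\pm$ at $(x_0,\xi_0,0)$. So at this point $p_\pm$ has the same differential as the symbol of a vector field $X\pm iIX$ with $X\in H$. Any such $X$ can be obtained by the choice of $e_\pm$. Therefore $\frac1i\{\bar p_\pm,p_\pm\}$ equals $L_I(X)$ times a nonzero real number independent of $X$. As $L_I$ is indefinite, we can choose $e_+$ and $e_-$ to make both brackets positive. For small $\delta$ and small support they are then $\gtrsim|\xi|$ near the support of $\Theta$. G\aa rding's inequality gives
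$$\|\psi_\pm\|^2_{1/2}\lesssim\big\langle[\Op(p_\pm)^*,\Op(p_\pm)]\psi_\pm,\psi_\pm\big\rangle+O(\|\psi\|^2)\lesssim\|\Op(p_\pm)\psi_\pm\|^2+\|\psi\|^2.$$

Finally, $l_+\psi$ and $l_-\psi$ determine $\psi|_{E''}$. The second expression in \eqref{rows}, for a fixed $h$ which is not a root, then determines $\psi|_{E'}$. Thus $1=\mathbf c_+l_++\mathbf c_-l_-+\mathbf a\mathbf p$, with $\mathbf c_\pm$ of order zero and $\mathbf a$ of order $-1$. This proves \eqref{micro}.
\end{proof}

\subsection{Weighted norms}
From now on $|\cdot|$ and $|\cdot|_\infty$, applied to functions of $y$, are the $L^2$ norm and the supremum norm on the unit sphere of $\C^{d+1}$. Functions of different weights under $y\mapsto e^{i\vartheta}y$ are orthogonal. A homogeneous polynomial $Q$ of degree $j$ satisfies
\begin{equation}\label{poly}
|Q|_\infty\lesssim(1+j)^{d/2}|Q|,\quad|\partial_pQ|_\infty\lesssim j|Q|_\infty,\quad|\partial_pQ-j\bar y^pQ|\lesssim\sqrt j\,|Q| .
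\end{equation}
The first bound comes from the reproducing kernel and the second from Cauchy's estimate. For the third, the norms of the monomials give $\sum_p|\partial_pQ|^2=j(j+d)|Q|^2$. Euler's identity then gives $\sum_p|\partial_pQ-j\bar y^pQ|^2=dj|Q|^2$.

Let $K$ be a large integer, let $\epsilon\geq0$ be small, and put
$$\chi=1-|x|^2,\qquad\rho=\epsilon\chi^2,\qquad\pi_j=\prod_{i=0}^{j-1}\Big(1-\frac iK\Big)_+,\qquad\sigma_0=2d+4 .$$
The factors $\pi_j$ truncate a series gradually at order $K$, and $\pi_{i+l}\le\pi_i\pi_l$. For integers $0\le\sigma\le\sigma_0$ and $J\le K$ put $w_{\sigma,j}=(1+j)^\sigma\rho^{(j-\sigma)_+}\pi_j$. For a series $Q$ we define two functions of $x$:
$$\lo Q=\sum_{j\le K/2}(1+j)\rho^j\pi_j|Q^{(j)}|_\infty,\qquad\|Q\|_{\sigma,J}^2=\sum_{j\le J}w_{\sigma,j}^2|Q^{(j)}|^2 .$$
Below, the constants in $\lesssim$ depend only on the structure over $\bar B$, and not on $K$ or $\epsilon$.

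If $i\le l$ and $l\ge\sigma$, then
\begin{equation}\label{weights}
w_{\sigma,i+l}\le2^\sigma\rho^i\pi_iw_{\sigma,l}.
\end{equation}
Young's inequality for sequences therefore gives
\begin{equation}\label{product}
\lo{QQ'}\lesssim\lo Q\lo{Q'},\qquad\|QQ'\|_{\sigma,J}\lesssim1+\lo Q\|Q'\|_{\sigma,J}+\lo{Q'}\|Q\|_{\sigma,J}.
\end{equation}
The summand $1$ accounts for products of terms of degree less than $\sigma_0$. For each of the finitely many series that we use, these terms are fixed smooth functions on $\bar B$.

Let $\Lambda_0(x)$ be the value of $\lo u+\lo{\partial_xu}+\lo{\partial_yu}$ at $\epsilon=0$, where $\partial_xu=(e_au)_a$. It does not depend on $K$. We shall use a continuity argument based on the hypothesis
\begin{equation}\label{boot}
\lo u+\lo{\partial_xu}+\lo{\partial_yu}\le\Lambda_0+1\quad\text{on }\bar B.
\end{equation}

\begin{lemma}\label{coeff}
If \eqref{boot} holds and $\epsilon$ is small, then every coefficient series $Q$ satisfies
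$$\lo Q+\lo{\partial_xQ}\lesssim1,\qquad\|Q\|_{\sigma,J}\lesssim1+\|u\|_{\sigma,J}.$$
\end{lemma}
\begin{proof}
By \eqref{product} these bounds are preserved by the operations which produce the coefficient series. They hold for $\hat R$ and $Z$, and moreover $\lo Z\lesssim\epsilon^2$. By \eqref{jacobi}, $C-1$ is obtained from $ZC$ by multiplying its homogeneous parts by numbers in $[-1,1]$. Apply \eqref{product} to this relation and to its $x$-derivative, and absorb the terms containing $\lo Z$. This gives the bounds for $C$. The same argument gives them for $S$, together with $\lo{S-1}\lesssim\epsilon^2$. It then applies to $S^{-1}=1-(S-1)S^{-1}$.
\end{proof}

\subsection{The a priori estimate}
Write $w_j=w_{\sigma_0,j}$, $U_j=w_ju^{(j)}$ and $m=\|u\|_{\sigma_0,K}$.

\begin{lemma}\label{main}
If \eqref{boot} holds and $\epsilon$ is small, then $\int_Bm^2\lesssim1$.
\end{lemma}
\begin{proof}
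The idea is that on a range of degrees $j=q^2+O(q)$, and for fixed $y$, the operator $b\,y\,\partial_y$ in \eqref{T1} acts approximately as a scalar. That scalar can be included in $\beta$.

\emph{Step 1: a majorant.} We suppress the indices of $b$ and $\gamma$. For $2\sigma_0\le j\le K$ put
$$z_j=|U_j|+w_j|(\gamma u)^{(j)}|+\sum_{i\le j/2}(1+i)\rho^i\pi_i\Big(|b^{(i)}|_\infty|U_{j-i}|+|u^{(i)}|_\infty w_{j-i}|b^{(j-i)}|\Big),$$
and put $z_j=0$ for other $j$. Lemma~\ref{coeff} and Young's inequality give $\sum z_j^2\lesssim1+m^2$. By \eqref{poly} and \eqref{weights}, for $j\geq2\sigma_0$,
\begin{equation}\label{tail}
w_j|G_a^{(j)}|\lesssim jz_j,\qquad w_j|(\gamma u)^{(j)}|+w_j\sum_{i>\sqrt j-1}|b^{(i)}y\,\partial_yu^{(j-i)}|\lesssim\sqrt j\,z_j .
\end{equation}
For the second bound we use $j\le\sqrt j(1+i)$ when $i\le j/2$. When $i>j/2$ we put the supremum norm on $u^{(j-i)}$.

\emph{Step 2: localization in the degree.} Choose $g\in C_c^\infty(-1,1)$ with $\sum_{q\in\mathbb Z}g(\cdot-q)^2=1$. For integers $q$ with $\sigma_0+3\le q\le\sqrt K+1$ put
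$$g_q(j)=g(\sqrt j-q),\qquad\Psi_q=\sum_jg_q(j)U_j,\qquad m_q^2=\sum_{|\sqrt j-q|\le3}z_j^2 .$$
Then $\sum_qm_q^2\lesssim1+m^2$. With $r_q=\rho\,(1-q^2/K)_+$, define
$$\beta_a(x,y)=-q^2\frac{e_a\rho}\rho+q^2\sum_{i\le q}r_q^i\sum_{p,p'}(b_a^{pp'})^{(i)}y^p\bar y^{p'} .$$
Since $\pi_i\gtrsim1$ for $i\le q$, Lemma~\ref{coeff} gives $\sum_{i\le q}(1+i)\rho^i(|b^{(i)}|_\infty+|\partial_xb^{(i)}|_\infty)\lesssim1$. Hence
\begin{equation}\label{beta}
|\beta|_\infty\lesssim q^2/\chi,\qquad|\partial_x\beta|_\infty\lesssim q^2/\chi^2 .
\end{equation}
We claim that
\begin{equation}\label{scalar}
\Big|\sum_jg_q(j)w_ju_a^{(j)}-(e_a+\beta_a)\Psi_q\Big|\lesssim\frac q\chi\,m_q .
\end{equation}

Insert \eqref{T1}. We have $w_je_au^{(j)}=e_aU_j-(j-\sigma_0)(e_a\rho/\rho)U_j$, and $j-\sigma_0=q^2+O(q)$ on the support of $g_q$. This accounts for $e_a\Psi_q$ and the first term of $\beta_a$. By \eqref{tail} and orthogonality, $\gamma u$ and the terms containing $b^{(i)}$ with $i>q$ contribute $O(qm_q)$. What remains is
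$$\sum_{i\le q}\sum_{p,p'}(b_a^{pp'})^{(i)}\sum_{l\le K}g_q(l+i)\frac{w_{l+i}}{w_l}\,y^p\partial_{p'}U_l .$$
In this sum, and in the corresponding term of $\beta_a\Psi_q$, only indices with $|\sqrt l-q|\le2$ occur. For these indices
\begin{gather*}
|g_q(l+i)-g_q(l)|\lesssim i/q,\qquad|w_{l+i}/w_l-r_q^i|\lesssim\rho^i\,i/q,\\
|\partial_{p'}U_l-q^2\bar y^{p'}U_l|\lesssim q|U_l| .
\end{gather*}
The second bound holds because each of the $i$ factors of $\pi_{l+i}/\pi_l$ differs from $(1-q^2/K)_+$ by $O(q/K)=O(1/q)$. The third follows from \eqref{poly}. For fixed $i$ the errors are orthogonal in $l$. So the total error is $\lesssim q\sum_{i\le q}(1+i)\rho^i|b^{(i)}|_\infty m_q\lesssim qm_q$, which proves \eqref{scalar}. The first equation in \eqref{two} now gives
\begin{equation}\label{first}
\Big|\sum_aP^a(e_a+\beta_a)\Psi_q\Big|\lesssim\frac q\chi\,m_q .
\end{equation}

For $\sigma_0<j\le K+1$ we have $w_j=\kappa_j\rho\,w_{j-1}$, with constants $0\le\kappa_j\le2^{\sigma_0}$. The second equation in \eqref{two}, with \eqref{T1} and \eqref{tail}, gives
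$$\Big|U_j-\sum_ae_a\Big(\frac{\kappa_j\rho}j\,\ell^aU_{j-1}\Big)\Big|\lesssim\epsilon z_{j-1}.$$
Therefore
\begin{equation}\label{second}
\Psi_q=\Phi_0+\sum_ae_a\Phi_a,\qquad|\Phi_0|\lesssim\epsilon m_q,\qquad|\Phi_a|\lesssim\frac{\epsilon\chi^2}{q^2}\,m_q .
\end{equation}

\emph{Step 3: localization in $x$.} Choose a Whitney partition $\sum_\alpha\vartheta_\alpha^2=1$ on $B$. We require that $\vartheta_\alpha$ is supported in a ball $B_\alpha$ with centre $x_\alpha$ and radius $\chi(x_\alpha)/4q$, that these balls have bounded overlap, and that $|\partial_x\vartheta_\alpha|\lesssim q/\chi$. On $B_\alpha$, the function $\chi$ is comparable to $\chi(x_\alpha)$, and $\beta$ varies by $O(q/\chi)$ because of \eqref{beta}.

For each $y$ apply Proposition~\ref{sub} to $\vartheta_\alpha\Psi_q(\cdot,y)$, with the constant vector $\beta(x_\alpha,y)$ and with $\lambda=Mq^2/\chi(x_\alpha)^2$. Here $M$ is large, so that $|\beta|\le\lambda$. Square and integrate over $y$. By \eqref{first} and \eqref{second},
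$$\int_B\vartheta_\alpha^2|\Psi_q|^2\lesssim(M^{-1}+M^2\epsilon^2)\int_{B_\alpha}m_q^2,$$
with a constant independent of $M$. Now sum over $\alpha$ and $q$. We have $\sum_q|\Psi_q|^2\ge\sum_{j\ge(\sigma_0+4)^2}|U_j|^2$, and the remaining $U_j$ are bounded. Hence
$$\int_Bm^2\lesssim1+(M^{-1}+M^2\epsilon^2)\int_B(1+m^2).$$
The integrals are finite, because $m$ involves finitely many smooth coefficients. We fix $M$ large and then take $\epsilon$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{smooth}}
Assume \eqref{boot} with $\epsilon$ small. Put $J_\sigma=\lfloor K/2\rfloor+\sigma$ and $n_\sigma=\|u\|_{\sigma,J_\sigma}$. For $j\le J_{\sigma_0}$ we have $\pi_j\lesssim\pi_{j+1}$. So for $\sigma<\sigma_0$, by \eqref{poly}, \eqref{T2}, \eqref{product} and Lemma~\ref{coeff},
\begin{equation}\label{chain}
n_\sigma+\|\partial_yu\|_{\sigma,J_\sigma}+\|\partial_xu\|_{\sigma,J_\sigma}\lesssim1+n_{\sigma+1}.
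\end{equation}
Also $|\partial_xw_{\sigma,j}|\lesssim w_{\sigma+1,j}$. Thus $n_\sigma$ is a Lipschitz function with $|\partial_xn_\sigma|\lesssim1+n_{\sigma+1}$. By Lemma~\ref{main}, $n_{\sigma_0}\le m$ is bounded in $L^2(B)$. At most $d$ applications of the Sobolev inequality for $W^{1,p}(B)$ show that $n_{\sigma_0-d}$ is bounded in $L^\infty(B)$.

By \eqref{chain}, the norms $\|\cdot\|_{\sigma,J_\sigma}$ of $u$, $\partial_xu$ and $\partial_yu$ are therefore uniformly bounded for $\sigma=d+3$. For $j\ge1$, \eqref{poly} gives
$$(1+j)\rho^j\pi_j|Q^{(j)}|_\infty\lesssim\epsilon\,(1+j)^{-1}w_{d+3,j}|Q^{(j)}| .$$
By the Cauchy--Schwarz inequality, the left side of \eqref{boot} is at most $\Lambda_0+O(\epsilon)$.

Hence there is $\epsilon_0>0$, independent of $K$, such that for $\epsilon\le\epsilon_0$ the bound \eqref{boot} implies the same bound with $\Lambda_0+\frac12$. For fixed $K$ the left side is continuous in $(x,\epsilon)$ and equals $\Lambda_0$ at $\epsilon=0$. So \eqref{boot} holds at $\epsilon=\epsilon_0$ for all large $K$. Letting $K\to\infty$ we obtain
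$$\sum_j(\epsilon_0\chi^2)^j|u^{(j)}|_\infty\le\Lambda_0+1 .$$

Thus, for $x$ near the centre of $B$, the series $u$ converges on a fixed ball $|y|<r$. By the linear equations \eqref{jacobi} so do $C$ and $S$, and we shrink $r$ so that $S$ is invertible. Suppose the $x$-derivatives of $u$ up to some order converge locally uniformly on this ball. Then so do those of $C$, $S$ and the coefficient series, and \eqref{T2} gives the next order for $u$. So all $x$-derivatives converge.

Finally, the formal solution of \eqref{flow} is given by the Jacobi fields along the normal geodesics:
$$\theta(t)(e_a)=C(t\nu)e_a+tS(t\nu)\varphi_a\nu .$$
It therefore converges, and Proposition~\ref{formal} completes the proof.\qed

\section{Smooth hypo structures which do not lift}

\begin{thrm}\label{counter}
Let $A$ be a symmetric form on $W$ for which at least one $L_I$ is semidefinite. Then there is a smooth structure with $df_1=df_2=df_3=0$, whose second fundamental form at a point $p$ is $A$, and such that no neighbourhood of $p$ lifts.
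\end{thrm}
\begin{proof}
We construct a hyperk\"ahler metric on one side of a hypersurface which is smooth, but not analytic, at one boundary point.

We may assume $I=I_1$. Choose $\delta=\pm1$ so that $q=-\delta L_I/4$ is nonnegative, and extend $q$ to $W$ by orthogonal projection onto $H$. Let $x_0,\dots,x_3$ be the coordinates along $\nu,J_1\nu,J_2\nu,J_3\nu$. Take $J_1$-holomorphic unitary coordinates $z\in\C^{2n+2}$ on $V$ with
$$z^1=\delta(x_0+ix_1),\qquad z^2=\delta(x_2+ix_3),\qquad F_2+iF_3=\varepsilon:=\sum dz^{2a-1}\wedge dz^{2a}.$$
Put $\mathbf jz=(-\bar z^2,\bar z^1,-\bar z^4,\bar z^3,\dots)$ and $\mu_0(\zeta)=z+\zeta\,\mathbf jz$. For fixed $\zeta\in\C$, the pull-back of $\varepsilon$ by $z\mapsto\mu_0(\zeta)$ is
\begin{equation}\label{pencil}
F(\zeta)=(F_2+iF_3)-2i\zeta F_1+\zeta^2(F_2-iF_3).
\end{equation}
We use the following converse \cite[Section~3(F)]{HKLR}. If three real closed 2-forms are pointwise close to the flat ones, and \eqref{pencil} has rank $2n+2$ for all $\zeta$, then they are the K\"ahler forms of a hyperk\"ahler metric.

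\emph{Step 1: the phase.} Let $l$ be a linear and $Q$ a quadratic holomorphic form on $\C^{2n+2}$, and put
$$w(\mu,\zeta)=\zeta^2+\mu^1+\zeta\,l(\mu)+Q(\mu).$$
Let $\mathcal A$ be the Banach space of $\C^{2n+2}$-valued functions on $|\zeta|=1$ with absolutely convergent Fourier series. Let $\mathcal A_+$ be the subspace of functions which extend holomorphically to the disc. For small $\mu\in\mathcal A_+$, the function $w_\mu(\zeta)=w(\mu(\zeta),\zeta)$ has a unique critical point near $0$. Denote its critical value by $\Delta[\mu]$. By Rouch\'e's theorem $w_\mu-\Delta[\mu]=v^2$, where $v$ is holomorphic in the disc and close to $\zeta$ on the circle. A direct computation gives
\begin{equation}\label{phase}
\Delta[\mu_0]=z^1+Q(z)-\tfrac14\big(\bar z^2-l(z)\big)^2+O(|z|^3).
\end{equation}
As $Q$ and $l$ vary, the real part of the quadratic term runs through all forms $\re(Q'(z)+\bar z^2l'(z))$, with $Q'$ quadratic and $l'$ linear holomorphic. On $W$ we have $\bar z^1=-z^1$. So these restrict to all quadratic forms on $W$ whose $I$-invariant part on $H$ vanishes. The form $q(X)+\frac\delta2A(X,X)$ has this property by \eqref{leviA}, and we choose $Q$ and $l$ to produce it.

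\emph{Step 2: the gluing.} Let $a_2,a_3,\dots$ be complex numbers. By the Borel--Ritt theorem there is a smooth function $a(s)$ near $0\in\C$, holomorphic for $\re s>0$, with Taylor series $\sum_{k\ge2}a_ks^k$. Let $X$ be the affine vector field on $\C^{2n+2}$, depending on $\zeta$, which is defined by $X\lrcorner\varepsilon=d_\mu w$. For small $\mu\in\mathcal A_+$ and $\Delta=\Delta[\mu]$, define on the circle
$$\tau=\int_0^\Delta a(s)(w_\mu-s)^{-1/2}\,ds,\qquad\tilde\mu=\exp(\tau X)\mu .$$
The integral is taken along the segment, with the branch close to $1/\zeta$. The map $\mu\mapsto\tilde\mu\in\mathcal A$ is smooth, and $\tilde\mu=\mu+O(\|\mu\|^3)$.

The involution $(\iota\mu)(\zeta)=\zeta\,\mathbf j(\mu(-\zeta))$ of $\mathcal A$ exchanges the Fourier degrees $k$ and $1-k$. So $\mu\mapsto(\mu(0),\mu-\iota\mu)$ is an isomorphism from $\mathcal A_+$ onto $\C^{2n+2}\times\ker(1+\iota)$. By the inverse function theorem, the equations
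$$\mu(0)=z,\qquad\iota\tilde\mu=\tilde\mu$$
have a smooth solution $\mu=\mu_0+O(|z|^3)$ for small $z$. Now $\Delta$ is a function of $z$, and it has the expansion \eqref{phase}.

For $|\zeta|=1$ let $F(\zeta)$ be the pull-back of $\varepsilon$ by $z\mapsto\tilde\mu(\zeta)$. It is closed, has rank $2n+2$, and satisfies $F(\zeta)=\zeta^2\overline{F(-\zeta)}$. Where $\re\Delta>0$, the function $\tau$ is holomorphic in $w$ and $\Delta$, and so
$$F(\zeta)=\mu(\zeta)^*\varepsilon+d\tau\wedge dw=\mu(\zeta)^*\varepsilon+\frac{a(\Delta)}v\,d\Delta\wedge dw=\mu(\zeta)^*\varepsilon+2a(\Delta)\,d\Delta\wedge dv .$$
This extends holomorphically to the disc. By the reality condition it has the form \eqref{pencil}. The Fourier coefficients of $F(\zeta)$ of degrees $0$ and $1$ thus define smooth closed forms $F_s$ near $0$, which form a hyperk\"ahler triple on $\{\re\Delta>0\}$. They differ from the flat forms by $O(|z|^2)$. The metric $g$ is a smooth function of the triple, so it extends smoothly to a neighbourhood of $0$.

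\emph{Step 3: the hypersurface.} Let $x'$ be the $W$-component of $z$, and put
$$N=\{\re\Delta=q(x')+|x'|^4\},\qquad p=0 .$$
This is a smooth hypersurface tangent to $W$ at $p$, and $N\setminus\{p\}\subset\{\re\Delta>0\}$. It inherits a smooth structure with $df_s=0$. By Step 1, $N$ is the graph $x_0=-\frac12A(x',x')+O(|x'|^3)$. So its second fundamental form at $p$ is $A$.

\emph{Step 4: the choice of the $a_k$.} The Taylor series of $g$ at $0$ depends only on the sequence $(a_k)$. Replace one coefficient $a_k$ by $a_k+c$. Up to $O(|z|^{k+2})$, this changes $\tilde\mu$ by $\mu'+\iota\mu'$, where
$$\mu'=\frac{c\,(z^1)^{k+1}}{k+1}\,(\zeta^{-1}X_1+X_l),\qquad X_1\lrcorner\varepsilon=d\mu^1,\quad X_l\lrcorner\varepsilon=dl .$$
Indeed, $\mu'$ is the leading change of $\tau X$, and $\iota\mu'$ lies in $\mathcal A_+$ and vanishes at $\zeta=0$.

The part containing $X_l$ is a change of coordinates $z\mapsto z+O(|z|^{k+1})$. The part containing $X_1$ changes $F_2+iF_3$ by $-c(z^1)^kdz^1\wedge d\bar z^2$ and leaves $F_1$ unchanged, up to $O(|z|^{k+1})$. To this order it amounts to replacing $dz^2$ by $dz^2-c(z^1)^kd\bar z^2$. So it changes $g$ by
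$$-2\re\big(c\,(z^1)^k(d\bar z^2)^2\big).$$
The component $R_{1\bar21\bar2}$ of the linearized curvature of this tensor is a nonzero multiple of $c\,(z^1)^{k-2}$. Hence $\nabla^{k-2}R(0)$ depends only on $a_2,\dots,a_k$, and it is a nonconstant real affine function of $a_k$. We choose the $a_k$ successively so that $|\nabla^{k-2}R(0)|\ge(k!)^2$.

Suppose that a neighbourhood of $p$ in $N$ lifts. By the uniqueness in Proposition~\ref{formal}, the norms $|\nabla^kR|$ of the lift agree with those of $g$ on $N\setminus\{p\}$, and hence at $p$ by continuity. But the lift is real analytic, so $|\nabla^kR(p)|\le C^{k+1}k!$ for some $C$. This is a contradiction.
\end{proof}

Indefiniteness of all Levi forms is an open condition. Theorems~\ref{smooth} and~\ref{counter} therefore combine into the following statement.

\begin{cor}
For $n\ge1$ and a symmetric form $A$ on $W$, the following conditions are equivalent.
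\begin{enumerate}[a)]
\item Every smooth strongly hypo structure with second fundamental form $A$ at a point lifts near that point.
\item For every $I$, the form $X\mapsto A(X,X)+A(IX,IX)$ on $H$ is indefinite.
\end{enumerate}
For $n\ge3$ the word ``strongly'' may be omitted.
\end{cor}

\end{document}
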